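\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ib}{\overline I}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Linearization of interval exchange maps: a short proof]
{A short proof of the linearization theorem for generalized interval exchange maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
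Let $T_0$ be a standard interval exchange map of restricted Roth type and let
$r\geq 2$. Marmi, Moussa and Yoccoz proved that the local $C^r$ conjugacy class
of $T_0$ is a $C^1$ submanifold of codimension $(g-1)(2r+1)+s$ among the
$C^{r+3}$ deformations of $T_0$ with trivial conjugacy invariant. We give a
short proof. A third primitive of the Schwarzian derivative serves as a local
coordinate on the space of $C^r$ maps. In this coordinate the implicit function
theorem solves the conjugacy equation directly, for all $r\geq2$ and all
combinatorial data at once. The invariant is only required to be trivial to
order $r$, instead of $r+3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Presentation of the main result}

A smooth circle diffeomorphism with diophantine rotation number is smoothly
conjugate to a rotation. The local form of this statement goes back to Arnold
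\cite{A} and the global form to Herman \cite{He1}. The obstacle is a small
divisor problem: solving the linearized conjugacy equation costs derivatives.

In higher genus, rotations are replaced by standard interval exchange maps
(i.e.m.), and circle diffeomorphisms by generalized ones (g.i.e.m.), whose
branches need not be translations. Forni \cite{F1} found that the linearized
equation then has obstructions whose number grows with the smoothness. Marmi,
Moussa and Yoccoz solved this equation with a small loss of derivatives for
i.e.m.\ of Roth type \cite{MMY1}, and later obtained a nonlinear theorem
\cite{MMY2}. We prove that theorem in its general form, for families with
moving singularities (Theorem~\ref{main}). Its simplest case is the following.

Call a g.i.e.m.\ an \emph{$\eta$-simple deformation} of $T_0$ if it has the
same singularities as $T_0$ and agrees with $T_0$ within distance $\eta$ of
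these singularities and of the ends of the interval. Let $g$ be the genus and
$s$ the number of marked points of a suspension of $T_0$.

\begin{maintheorem}
Let $T_0$ be a standard i.e.m.\ of restricted Roth type, let $r\geq2$ be an
integer, and let $\eta>0$ be small enough. Near $T_0$, the $\eta$-simple
deformations of class $C^{r+3}$ that are conjugate to $T_0$ by a
diffeomorphism $C^r$-close to the identity form a $C^1$ submanifold of
codimension
$$d^*=(g-1)(2r+1)+s .$$
\end{maintheorem}

Almost every standard i.e.m.\ is of restricted Roth type \cite{MMY1,F2}.

The proof in \cite{MMY2} follows Herman \cite{He2} and applies the Schwarzian
derivative $S$ to the equation $T\circ h=h\circ T_0$. This gives
$$Sh\circ T_0-Sh=(ST\circ h)(Dh)^2 ,$$
where the right-hand side has two more derivatives than $Sh$. The new equation
is weaker than the original one, and most of the work lies in recovering the
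lost information. One reduces to simple deformations, imposes gluing
conditions at the singularities, determines which of them are redundant in
each of two combinatorial cases, and integrates the linearized system back.
This analysis is carried out a second time for $r=2$, with a primitive of $Sh$
in place of $Sh$. Forni, Marmi and Matheus \cite{FMM} use the same argument,
for $r\geq3$, under a weaker diophantine condition.

We keep Herman's gain of two derivatives, and the idea from \cite{MMY2} of
using a primitive of $Sh$, but we discard no information. Three observations
replace the analysis just described.

\begin{enumerate}
\item Let $\Lambda f$ be a suitable third primitive of $Sf$ having the same
endpoint values as $f$. It makes sense for $f$ of class $C^2$, and $\Lambda$
is a local diffeomorphism of $C^r$ tangent to the identity. Hence the equation
$\Lambda(T\circ h)=\Lambda(h\circ T_0)$, taken on each interval, is
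\emph{equivalent} to the conjugacy equation and has the \emph{same}
linearization. No gluing conditions arise.
\item The obstructions coming from the jets at the singularities are absorbed
by a counterterm that changes one jet for each marked point. The conjugacy
invariant then shows at once that this counterterm is zero.
\item The codimension is an index, and is computed by differentiating $r$
times.
\end{enumerate}

The only small divisor estimate we quote is the linear theorem of \cite{MMY1},
on which \cite{MMY2} also rests. The boundary operator, the conjugacy
invariant, and Lemmas~\ref{GH}, \ref{GammaT} and \ref{invariant}(1),(2) come
from \cite{MMY2}; we include their proofs. Counterterms are a classical device
\cite{A,Mo}. Writing a conjugacy equation as a linear equation with a smoother
right-hand side is also the principle of the para-differential method of
Alazard and Shao \cite{AS}. Forni \cite{F3} applied that method to translation
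surfaces, and suggested that it might give another proof of the theorem of
\cite{MMY2}, possibly with more regularity.

Our argument needs the conjugacy invariant to be trivial only at order $r$,
which is a necessary condition for $C^r$ conjugacy. In \cite{MMY2} it is
assumed trivial at order $r+3$, and \S5.2 there leaves open whether this is
needed.

\subsection{Open problems}

Since $\Lambda$ involves two derivatives, the proof says nothing about $r=1$,
the first problem listed in \cite{MMY2}. Conjugacies of class $C^1$ have been
studied by renormalization: by Ghazouani \cite{G} for periodic type, by
Ghazouani and Ulcigrai \cite{GU} in genus two, and by Goncharuk, Gorbovickis
and Yampolsky \cite{GGY} for analytic maps of bounded type. We also do not
address the optimal loss of differentiability.

\subsection{Summary of the paper}

Section 2 fixes notation. Section 3 computes the codimension of the space of
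coboundaries, and Section 4 treats the conjugacy invariant. Section 5 states
the main theorem and reduces it to families with fixed singularities. The
nonlinear argument is in Section 6.

\section{Background}

The facts recalled in this section can be found in \cite{Y} and
\cite[\S1]{MMY1}.

\subsection{Interval exchange maps}

Let $I=(0,1)$ and let $\A$ be a set of $d\geq2$ letters. A g.i.e.m.\ $T$ of
class $C^k$ is given by two families $(I_\alpha)_{\alpha\in\A}$,
$(I'_\alpha)_{\alpha\in\A}$ of disjoint open intervals, each covering $I$ up
to $d-1$ points, and by increasing $C^k$ diffeomorphisms
$\overline{I_\alpha}\to\overline{I'_\alpha}$. It is \emph{standard} if these
are translations. We write $0=u_0<\dots<u_d=1$ for the endpoints of the
$I_\alpha$, and $0=v_0<\dots<v_d=1$ for those of the $I'_\alpha$. The interior
ones are the \emph{singularities} of $T$ and of $T^{-1}$. The domain of $T$ is
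$\sqcup I_\alpha$, so a conjugacy carries singularities to singularities.

The orders of the two families define bijections
$\pi_t,\pi_b:\A\to\{1,\dots,d\}$, the \emph{combinatorial data}, always
assumed irreducible. A \emph{connection} is a relation $T^m(v_j)=u_i$ with
$m\geq0$ and $0<i,j<d$. A standard i.e.m.\ without connection is minimal
\cite{K}.

From now on $T_0$ is a standard i.e.m.\ without connection, and
$I_\alpha,u_i,v_j$ refer to $T_0$ unless stated otherwise. Let $X$ be the
\emph{disjoint} union of the closed intervals $\overline{I_\alpha}$. We regard
$T_0$, and any function on $\Ib$, as functions on $X$. Let
$\Gamma\simeq\R^\A$ be the space of locally constant functions on $X$. For a
function $\psi$ on $\Ib$, put
$$\delta\psi=\psi\circ T_0-\psi .$$
The operator $\delta$ commutes with the derivative $D$. By minimality, its
kernel in $C^0(\Ib)$ consists of the constants. When we follow an orbit
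through an endpoint, we make $T_0$ and the functions on $X$ right-continuous
on $[0,1)$.

\subsection{Suspension and genus}

The genus $g$ and the number $s$ of marked points of a suspension of $T_0$
satisfy $d=2g+s-1$. The antisymmetric matrix $\Omega$ defined by
\begin{equation}\label{Omega}
(\Omega w)_\alpha=\sum_{\pi_b(\beta)<\pi_b(\alpha)}w_\beta
-\sum_{\pi_t(\beta)<\pi_t(\alpha)}w_\beta
\end{equation}
has rank $2g$. Thus $(\Omega w,\chi)\mapsto\sum_\alpha w_\alpha\chi_\alpha$ is
a symplectic form on the $2g$-dimensional space $\operatorname{Im}\Omega$.

\subsection{Maps of Roth type}

Cut the Rauzy--Veech path of $T_0$ into successive shortest pieces in which
every letter wins. After $n$ pieces one obtains the first return map $T^{(n)}$
of $T_0$ to an interval $I^{(n)}$ with left endpoint $0$, and
$|I^{(n)}|\to0$. The map $T^{(n)}$ exchanges $d$ intervals $I^{(n)}_\alpha$.
Their iterates before the return to $I^{(n)}$ tile $I$, and each of these
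iterates lies in a single $I_\beta$.

For $m\le n$, summing a piecewise constant function along the orbits of
$T^{(m)}$ until they return to $I^{(n)}$ defines a matrix $B(m,n)$. Put
$B(n)=B(0,n)$ and use the supremum norm on $\R^\A$. Then $\|B(m,n)\|$ is the
largest of these return times, and $\|B(n)\|$ grows at least exponentially
\cite[\S1.2.4]{MMY1}. Let $\Gamma_s$ be the space of $\chi\in\Gamma$ such that
$\|B(n)\chi\|=O(\|B(n)\|^{-\tau})$ for some $\tau>0$.

\begin{definition}
The map $T_0$ is of \emph{Roth type} if the following conditions hold.
\begin{itemize}
\item[(a)] $\|B(n,n+1)\|=O(\|B(n)\|^\tau)$ for every $\tau>0$.
\item[(b)] For some $\tau>0$, the restriction of $B(n)$ to the functions of
mean zero has norm $O(\|B(n)\|^{1-\tau})$.
\item[(c)] For every $\tau>0$, the restriction of $B(m,n)$ to $B(m)\Gamma_s$,
and the inverse of the induced map
$\R^\A/B(m)\Gamma_s\to\R^\A/B(n)\Gamma_s$, have norm $O(\|B(n)\|^\tau)$.
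\end{itemize}
It is of \emph{restricted Roth type} if in addition $\dim\Gamma_s=g$.
\end{definition}

The path is cut slightly differently in \cite{MMY1}, but the class of Roth
type maps is the same (see \cite[\S3.1]{MY}). Conditions (b) and (c) enter
only through Theorem~\ref{linear} below. For the rest of the paper, $T_0$ is
of restricted Roth type and $r\geq2$ is a fixed integer.

\section{The cohomological equation}

\subsection{The boundary operator}\label{graph}

Each of the $2d$ endpoints $e$ of $X$ lies over a point $u(e)$ among the
$u_i$, and is sent by $T_0$ to a point $v(e)$ among the $v_j$. Put $\ve(e)=1$
for a right endpoint and $\ve(e)=-1$ for a left endpoint.

Form a graph whose vertices are the $2d$ points $u_i,v_j$. Each $e$ is an
edge, directed from $u(e)$ to $v(e)$ if $\ve(e)=1$, and from $v(e)$ to $u(e)$
otherwise. Every vertex has one incoming and one outgoing edge, so the graph
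is a disjoint union of cycles. It depends only on the combinatorial data.
Following a cycle amounts to turning around a marked point of the suspension,
so there are $s$ cycles.

For $\varphi\in C^0(X)$ and a cycle $C$, set
$$(\partial\varphi)_C=\sum_{e\in C}\ve(e)\varphi(e).$$
Then $\partial\varphi=0$ if and only if there is a function $a$ on the
vertices such that
\begin{equation}\label{potential}
\varphi(e)=a(v(e))-a(u(e))\quad\text{for all }e .
\end{equation}
In particular $\partial\delta\psi=0$ for $\psi\in C^0(\Ib)$. For
$\varphi\in C^1(X)$ we have
\begin{equation}\label{sum}
\sum_C(\partial\varphi)_C=\int_X D\varphi .
\end{equation}

\subsection{Continuous solutions}

\begin{theorem}[{\cite[Theorem A]{MMY1}}]\label{linear}
Let $T_0$ be of Roth type. Let $\varphi$ be absolutely continuous on each
$I_\alpha$, with $D\varphi$ of bounded variation and $\int_XD\varphi=0$. Then
there are $\chi\in\Gamma$ and a bounded function $\psi$ with
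$\varphi=\chi+\delta\psi$.
\end{theorem}

We also use the theorem of Gottschalk and Hedlund \cite{GH}: for a minimal
homeomorphism of a compact metric space, a continuous function whose Birkhoff
sums along one forward orbit are bounded is the coboundary of a continuous
function.

\begin{lemma}\label{GH}
If the Birkhoff sums of $\varphi\in C^0(X)$ along one forward orbit of $T_0$
are bounded, then $\varphi\in\delta C^0(\Ib)$.
\end{lemma}

\begin{proof}
Consider the backward orbits of the singularities $u_i$ and the forward orbits
of the singularities $v_j$. They are infinite, since there is no connection.
Replace each point $z$ of these half-orbits by two points $z^-<z^+$. This
gives a Cantor set, on which $T_0$ lifts to a minimal homeomorphism and
$\varphi$ to a continuous function \cite[\S2.1.2]{MMY1}. The lift of $\varphi$
is therefore the coboundary of a continuous function $\psi$.

Since $\varphi$ is continuous away from the $u_i$, the jump
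$\psi(z^+)-\psi(z^-)$ is constant along each half-orbit. By uniform
continuity, only finitely many jumps exceed a given positive number in
absolute value. So all jumps vanish, and $\psi$ descends to $\Ib$.
\end{proof}

\begin{lemma}\label{GammaT}
The space $\Gamma_T:=\Gamma\cap\delta C^0(\Ib)$ has dimension $g$.
\end{lemma}

\begin{proof}
Let $\chi\in\Gamma_s$ and $N\geq0$. Let $N_n$ be the last time $\leq N$ at
which the orbit of $0$ lies in $\{0\}\cup I^{(n)}$. Then $N_0=N$, and $N_n=0$
for large $n$. Between the times $N_{n+1}$ and $N_n$ the orbit makes at most
$\|B(n,n+1)\|$ returns to $I^{(n)}$. Hence
$$\Big|\sum_{0\le j<N}\chi(T_0^j0)\Big|\leq\sum_{n\geq0}\|B(n,n+1)\|\,\|B(n)\chi\| ,$$
and the series converges by (a) and the exponential growth of $\|B(n)\|$. By
Lemma~\ref{GH}, $\Gamma_s\subset\Gamma_T$. Thus $\dim\Gamma_T\geq g$.

Now let $\chi=\delta\psi$ and $\chi'=\delta\psi'$ belong to $\Gamma_T$. Let
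$w_\alpha$ and $w^{(n)}_\alpha$ be the increments of $\psi$ over $I_\alpha$
and $I^{(n)}_\alpha$. As $\chi$ is locally constant, $\psi$ has the same
increment over a subinterval of $I_\alpha$ as over its image by $T_0$. It
follows from \eqref{Omega} that $\chi=\Omega w$. Tiling $I$ by the iterates of
the $I^{(n)}_\alpha$, we also get
$$\sum_\alpha w_\alpha\chi'_\alpha=\sum_\alpha w^{(n)}_\alpha\,(B(n)\chi')_\alpha .$$
The right-hand side tends to $0$, because $|I^{(n)}|\to0$ and
$B(n)\chi'=\psi'\circ T^{(n)}-\psi'$. So $\Gamma_T$ is an isotropic subspace
of $\operatorname{Im}\Omega$, and $\dim\Gamma_T\leq g$.
\end{proof}

\subsection{The codimension in higher smoothness}

Let $E^k$ be the space of $\varphi\in C^k(X)$ such that
$\varphi\circ T_0^{-1}$ extends to a continuous function on $\Ib$ vanishing at
$0$ and $1$. It is defined by $d+1$ independent linear conditions on the
endpoint values. The $C^k$ g.i.e.m.\ with the same $u_i$ and combinatorial
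data as $T_0$ form an open subset of $T_0+E^k$. Put
$$H=\{\psi\in C^r(\Ib):\ \psi(u_0)=\dots=\psi(u_d)=0\},\qquad
E=E^{r+2},\qquad \cB=E\cap\delta H .$$
The operator $\delta$ maps $H$ injectively into $E^r$.

\begin{proposition}\label{codim}
The subspace $\cB$ has codimension $d^*+rs$ in $E$. If $G$ is a complement of
$\cB$ in $E$, the linear maps $L:E\to H$ and $\Pi:E\to G$ defined by
$$\varphi=\delta L\varphi+\Pi\varphi$$
are bounded. In particular $\cB$ is closed.
\end{proposition}

\begin{proof}
We use the algebraic index $\ind=\dim\ker-\dim\operatorname{coker}$. If two of
the linear maps $A$, $A'$, $A'A$ have a finite index, so does the third, and
$\ind A'A=\ind A'+\ind A$.

Let $Y_k=\{\psi\in C^k(\Ib):\delta\psi\in C^{k+2}(X)\}$, and let
$\delta_k:Y_k\to C^{k+2}(X)$ be the restriction of $\delta$. By
Theorem~\ref{linear}, Lemma~\ref{GH} and \eqref{sum},
\begin{equation}\label{hyperplane}
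\Gamma+\operatorname{Im}\delta_0=\Big\{\varphi\in C^2(X):\int_XD\varphi=0\Big\}.
\end{equation}
By Lemma~\ref{GammaT}, the cokernel of $\delta_0$ has dimension $d-g+1$. Its
kernel is a line, so $\ind\delta_0=g-d$.

The maps $D:Y_k\to Y_{k-1}$ and $D:C^{k+2}(X)\to C^{k+1}(X)$ are onto, with
kernels of dimensions $1$ and $d$. From $D\delta_k=\delta_{k-1}D$ we get
$\ind\delta_k=\ind\delta_{k-1}-(d-1)$. Since $d=2g+s-1$,
$$-\ind\delta_r=d-g+r(d-1)=d^*+rs .$$

As $Y_r$ contains the polynomials, $Y_r\cap H$ has codimension $d+1$ in $Y_r$.
This is also the codimension of $E$ in $C^{r+2}(X)$. So the restriction
$\delta:Y_r\cap H\to E$ has the same index as $\delta_r$. It is injective with
image $\cB$, which proves the first assertion.

Finally, $\delta:H\to C^r(X)$ is continuous and $G$ is finite-dimensional, so
the map $(L,\Pi)$ has a closed graph. It is therefore bounded.
\end{proof}

Let
$$E_\partial=\{\varphi\in E:\ \partial D^i\varphi=0\text{ for }1\leq i\leq r\}.$$
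It contains $\cB$. In each cycle $C$ choose an edge $e_C$. Choose
$\rho_C\in C^\infty(X)$ equal to $1$ near the endpoint $e_C$ and to $0$ near
all other endpoints of $X$. The space of \emph{counterterms} is
$$F=\operatorname{span}\{\rho_C(x)\,(x-u(e_C))^i:\ C\text{ a cycle},\ 1\leq i\leq r\}.$$
Its elements are smooth and vanish at all endpoints, so $F\subset E^k$ for all
$k$. The map $(\partial D^i)_{1\leq i\leq r}$ is an isomorphism from $F$ onto
$\R^{rs}$. Therefore
\begin{equation}\label{split}
E=E_\partial\oplus F,\qquad \dim E_\partial/\cB=d^* .
\end{equation}

\section{A conjugacy invariant}

Let $J^r$ be the Lie group of $r$-jets of increasing diffeomorphisms of
$(\R,0)$. Let $T$ be a $C^r$ g.i.e.m.\ with the combinatorial data of $T_0$.
For each edge $e$, let $j(T,e)\in J^r$ be the one-sided jet of the
corresponding branch
$$x\mapsto T(u(e)+x)-v(e),$$
where $u(e)$ and $v(e)$ now refer to $T$. For a cycle $C$, let $J(T,C)$ be the
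composition of the jets $j(T,e)^{\ve(e)}$, in the order in which the edges are
met along $C$. Its conjugacy class does not depend on the first edge. We say
that $T$ has \emph{trivial invariant} if $J(T,C)$ is the identity for every
$C$. This is the case for $T_0$.

\begin{lemma}\label{invariant}
\begin{enumerate}
\item Triviality of the invariant is preserved under conjugation by an
increasing $C^r$ diffeomorphism of $\Ib$.
\item Let $t\mapsto T_t\in T_0+E^r$ be a $C^1$ curve of g.i.e.m.\ with trivial
invariant, passing through $T_0$ at $t=0$ with velocity $\varphi$. Then
$\partial D^i\varphi=0$ for $1\leq i\leq r$.
\item Let $T\in T_0+E^r$ and $c\in F$. If $T$ and $T+c$ are both g.i.e.m.\
with trivial invariant, then $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Conjugating by $h$ multiplies $j(T,e)$ on the left by the jet of $h$ at
$v(e)$, and on the right by the inverse of the jet of $h$ at $u(e)$. These
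factors cancel along $C$, so $J(T,C)$ is replaced by a conjugate.

(2) Use the first $r$ derivatives as coordinates on $J^r$. The curve
$j(T_t,e)$ starts at the identity with velocity
$(D^i\varphi(e))_{1\le i\le r}$. At the identity of a Lie group, velocities
add under products and change sign under inversion. So $J(T_t,C)$ has velocity
$((\partial D^i\varphi)_C)_{1\le i\le r}$, which must vanish.

(3) In the products $J(T,C)$ and $J(T+c,C)$, the factors at all edges other
than $e_C$ are the same. As the products are equal, so are the factors at
$e_C$. Thus the $r$-jet of $c$ vanishes at every $e_C$, and $c=0$.
\end{proof}

\section{The main theorem: statement and reduction to fixed singularities}

\subsection{The setting}

Let $\ell\geq0$. Let $(T_t)$ be a family of $C^{r+3}$ g.i.e.m.\ through $T_0$,
with fixed combinatorial data, indexed by $t=(t',t'')$ in a neighborhood of
$0$ in $\R^\ell\times\R^{d^*}$. We make three assumptions.

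\begin{itemize}
\item[(H1)] The family is of class $C^1$. That is, the singularities $u_i(t)$,
$v_j(t)$ are $C^1$ functions of $t$, and for $0\leq k\leq r+3$ the functions
$\partial_x^kT_t(x)$ and $\partial_t\partial_x^kT_t(x)$ are continuous up to
the boundary on each set $\{(t,x):x\in I_\alpha(t)\}$.
\item[(H2)] Every $T_t$ has trivial invariant in $J^r$.
\item[(H3)] Let $\Delta T$ and $\Delta u_i$ be the differentials at $0$ of
$t\mapsto T_t$ and $t\mapsto u_i(t)$. The linearized conjugacy problem
$$\delta\psi=\Delta T(t),\qquad\psi(u_i)=\Delta u_i(t)\quad(0\leq i\leq d)$$
has a solution $\psi\in C^r(\Ib)$ if and only if $t''=0$.
\end{itemize}

\begin{remark}
These assumptions follow from those of \cite[\S5.1]{MMY2}. There the invariant
is assumed trivial in $J^{r+3}$, which implies (H2). In the notation used
there, $\overline{\Delta T}(t)=0$ means that $\Delta T(t)=\delta\psi$ for some
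$\psi\in C^r(\Ib)$. The further condition $\overline\nu(t)=0$ means that the
free additive constant in $\psi$ can be chosen so that
$\psi(u_i)=\Delta u_i(t)$ for all $i$. The transversality conditions (Tr1) and
(Tr2), with the linear normalization that accompanies them, say that the
vectors satisfying both conditions form $\R^\ell\times\{0\}$. This is (H3).
\end{remark}

\subsection{Statement of the theorem}

\begin{theorem}\label{main}
Assume (H1)--(H3). There are $t_1>0$ and a neighborhood $W$ of the identity in
$\Diff^r(\Ib)$ with the following properties.
\begin{enumerate}
\item For each $t'\in[-t_1,t_1]^\ell$ there is exactly one pair
$(\theta(t'),h_{t'})$ in $[-t_1,t_1]^{d^*}\times W$ such that
$$T_{(t',\theta(t'))}=h_{t'}\circ T_0\circ h_{t'}^{-1}.$$
\item The maps $\theta$ and $t'\mapsto h_{t'}$ are of class $C^1$, with
$\theta(0)=0$ and $D\theta(0)=0$.
\end{enumerate}
\end{theorem}

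\subsection{Reduced families}

\begin{definition}
Let $P$ be a Banach space. A family $T_t\in T_0+E^{r+3}$ through $T_0$,
defined for $t$ near $0$ in $P$, is \emph{reduced} if $t\mapsto T_t$ is
continuous into $C^{r+3}(X)$, is of class $C^1$ into $C^{r+2}(X)$, and its
differential $P\to C^{r+2}(X)$ at each point is a compact operator.
\end{definition}

The last condition is automatic when $P$ is finite-dimensional. The following
statement is proved in Section~6.

\begin{proposition}\label{reduced}
Let $(T_t)$ be a reduced family of maps with trivial invariant. Assume that
$P'=(\Delta T)^{-1}(\cB)$ has a complement $P''$ of dimension $d^*$ in $P$.
Then, near $(0,\id)$ in $P\times\Diff^r(\Ib)$, the solutions $(t,h)$ of
$T_t=h\circ T_0\circ h^{-1}$ form the graph of a $C^1$ map
$$P'\ni t'\mapsto(\theta(t'),h_{t'})\in P''\times\Diff^r(\Ib),$$
with $\theta(0)=0$, $h_0=\id$ and $D\theta(0)=0$.
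\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k_t$ be the polynomial of degree $\leq d$ with $k_t(u_i)=u_i(t)$ for
$0\leq i\leq d$. Its coefficients are $C^1$ in $t$ and $k_0=\id$, so for small
$t$ it is a diffeomorphism of $\Ib$. Put
$\widetilde T_t=k_t^{-1}\circ T_t\circ k_t\in T_0+E^{r+3}$.

By (H1) and the chain rule, $\partial_x^k\widetilde T_t$ for $k\leq r+3$ and
$\partial_t\partial_x^k\widetilde T_t$ for $k\leq r+2$ are continuous in
$(t,x)$, $x\in X$. So the family $(\widetilde T_t)$ is reduced. Its invariants
are trivial by Lemma~\ref{invariant}(1). We have
$$\Delta\widetilde T(t)=\Delta T(t)-\delta(\Delta k(t)),$$
where the polynomial $\Delta k(t)$ takes the value $\Delta u_i(t)$ at $u_i$.
Hence (H3) says that $(\Delta\widetilde T)^{-1}(\cB)=\R^\ell\times\{0\}$, and
Proposition~\ref{reduced} applies.

The map $(t,h)\mapsto(t,k_t\circ h)$ is of class $C^1$, is a homeomorphism
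near $(0,\id)$, and matches the solutions for $(\widetilde T_t)$ with those
for $(T_t)$. So the latter also form a $C^1$ graph in some product
neighborhood of $(0,\id)$. Let $W$ be its factor in $\Diff^r(\Ib)$. Since
$D\theta(0)=0$, any small enough $t_1$ has the required properties.
\end{proof}

\subsection{Simple deformations}

Let $P_\eta$ be the Banach space of functions in $C^{r+3}(X)$ that vanish
within distance $\eta$ of the endpoints. The family $T_t=T_0+t$, for small
$t\in P_\eta$, is reduced by Ascoli's theorem, and its invariants are trivial.
The theorem of the introduction thus follows from Proposition~\ref{reduced},
from \eqref{split}, and from the next lemma.

\begin{lemma}
For small $\eta$, one has $E_\partial=\cB+P_\eta$.
\end{lemma}

\begin{proof}
Clearly $P_\eta\subset E_\partial$. As $E_\partial/\cB$ is finite-dimensional,
it suffices to show that every $\varphi\in E_\partial$ is congruent modulo
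$\cB$ to a smooth function vanishing near the endpoints.

By \eqref{sum}, $\int_XD^{r+1}\varphi=0$. Apply \eqref{hyperplane} to
$D^r\varphi$ and integrate $r$ times. This gives $\varphi=\chi+\delta\psi$,
where $\psi\in C^r(\Ib)$ and $\chi$ is a polynomial of degree $\leq r$ on each
interval.

Since $\varphi\in E$, it satisfies \eqref{potential} for a function $a$
vanishing at all the $u_i$. Then $\chi$ satisfies \eqref{potential} for
$a_0=a-\psi$. For $1\leq k\leq r$ we have $\partial D^k\chi=0$, so $D^k\chi$
satisfies \eqref{potential} for some $a_k$. Choose $\xi\in C^\infty(\Ib)$
which, near each vertex $z$, is the polynomial of degree $\leq r$ with
$D^k\xi(z)=a_k(z)$ for $0\leq k\leq r$. Then $\chi-\delta\xi$ is smooth and
vanishes near the endpoints. It differs from $\varphi$ by $\delta(\psi+\xi)$,
and $\psi+\xi\in H$.
\end{proof}

\section{Proof: $C^r$-conjugacy, $r\geq2$}

We now prove Proposition~\ref{reduced}. Let $\cD$ be the open subset of
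$\id+H$ where $Dh>0$. It consists of the increasing $C^r$ diffeomorphisms of
$\Ib$ that fix all the $u_i$. Any increasing conjugacy between $T_0$ and a map
of $T_0+E^r$ fixes the $u_i$. So we have to solve $T_t\circ h=h\circ T_0$ on
$X$, with $h\in\cD$.

\subsection{Smoothness of composition}

\begin{lemma}\label{composition}
Let $0\le k\leq r$. Let $t\mapsto f_t$ be continuous into $C^{k+1}(X)$, and of
class $C^1$ into $C^k(X)$ with compact differentials. Then
$(t,h)\mapsto f_t\circ h$, for $h\in\cD$, is of class $C^1$ into $C^k(X)$.
\end{lemma}

\begin{proof}
The map $(f,h)\mapsto f\circ h$ is continuous from $C^k(X)\times\cD$ to
$C^k(X)$. The identity
$$f_t\circ(h+\psi)-f_t\circ h=\psi\int_0^1Df_t\circ(h+\tau\psi)\,d\tau$$
shows that the partial differential in $h$ is multiplication by $Df_t\circ h$.
It is continuous in $(t,h)$.

The partial differential in $t$ is the differential of $t\mapsto f_t$,
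followed by the operator $f\mapsto f\circ h$ of $C^k(X)$. The first operator
is compact and norm-continuous in $t$. The second is locally bounded and
strongly continuous in $h$, hence continuous in $h$ uniformly on compact sets.
Their product is therefore norm-continuous in $(t,h)$.
\end{proof}

\subsection{The Schwarzian derivative as a coordinate}

For a function $f$ with $Df>0$, write $Nf=D^2f/Df$ and
$Sf=DNf-\frac12(Nf)^2$. If $f$ is of class $C^r$ on an interval $[a,b]$,
define $\Lambda f\in C^r([a,b])$ by
\begin{equation}\label{Lambda}
D^2\Lambda f(x)=Nf(x)-\frac12\int_a^x(Nf)^2,\qquad
\Lambda f(a)=f(a),\quad\Lambda f(b)=f(b).
\end{equation}
We write $\Lambda_I$ for this operator on $\Ib$, and $\Lambda_X$ for the
operator acting separately on each component of $X$.

\begin{lemma}\label{chart}
\begin{enumerate}
\item The operators $\Lambda_I$, $\Lambda_X$ are $C^\infty$ for the $C^r$
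topology. If $Df\equiv1$, then $\Lambda f=f$ and the differential of $\Lambda$
at $f$ is the identity. In particular, $\Lambda_X$ is injective near $T_0$.
\item Let $h\in\cD$, and let $f\in C^{r+1}(X)$ satisfy $Df>0$. Then the
function $D^2\Lambda_X(f\circ h)-D^2\Lambda_Xh$ is of class $C^1$, and its
derivative is $(Sf\circ h)(Dh)^2$.
\item For $h\in\cD$, the function
$D^2\Lambda_X(h\circ T_0)-D^2\Lambda_Xh-\delta(D^2\Lambda_Ih)$ belongs to
$\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $N$ is smooth from $C^r$ to $C^{r-2}$, so $\Lambda$ is smooth. If
$Df\equiv1$, then $Nf=0$ and the differential of $N$ at $f$ is $D^2$. The
differential of $\Lambda$ therefore preserves second derivatives and endpoint
values, so it is the identity. Injectivity follows from the inverse function
theorem.

(2) We have $N(f\circ h)=q+Nh$, where $q=(Nf\circ h)Dh$ is of class $C^1$. On
a component $[a,b]$, the function under consideration equals
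$q-\int_a^x(\frac12q^2+q\,Nh)$. It is of class $C^1$. Since
$Dq=(DNf\circ h)(Dh)^2+q\,Nh$, its derivative is
$(DNf\circ h)(Dh)^2-\frac12q^2=(Sf\circ h)(Dh)^2$.

(3) The branches of $T_0$ are translations, and changing the lower limit of
the integral in \eqref{Lambda} only adds a constant.
\end{proof}

\subsection{The conjugacy equation in the new coordinate}

For $h\in\cD$, let $p(h)$ be the polynomial of degree $\leq d$ that agrees
with $\Lambda_Ih$ at $u_0,\dots,u_d$, and put
$$U(h)=\Lambda_Ih-p(h).$$
By Lemma~\ref{chart}(1), the map $U:\cD\to H$ is smooth, $U(\id)=0$, and the
differential of $U$ at $\id$ is the identity of $H$.

We enlarge the family by counterterms, setting $T_{t,c}=T_t+c$ for small
$c\in F$. This is again a reduced family. For $(t,c,h)$ near $(0,0,\id)$,
define
$$\Phi(t,c,h)=\Lambda_X(T_{t,c}\circ h)-\Lambda_X(h\circ T_0)+\delta U(h).$$
Since $\Lambda_X$ is injective near $T_0$,
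\begin{equation}\label{equivalence}
T_{t,c}\circ h=h\circ T_0\quad\Longleftrightarrow\quad\delta U(h)=\Phi(t,c,h).
\end{equation}
The terms of $\Phi$ are only of class $C^r$, but their sum has two more
derivatives.

\begin{lemma}\label{gain}
The map $\Phi$ is of class $C^1$ with values in $E=E^{r+2}$. It vanishes at
$(0,0,\id)$, where its differential is $(t,c,\psi)\mapsto\Delta T(t)+c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{composition} with $k=r$ and Lemma~\ref{chart}(1), $\Phi$ is of
class $C^1$ into $C^r(X)$. It vanishes at $(0,0,\id)$, and its differential
there is
$$(t,c,\psi)\mapsto(\Delta T(t)+c+\psi)-\psi\circ T_0+\delta\psi=\Delta T(t)+c .$$

By Lemma~\ref{chart}(2),(3), the function $D^2\Phi$ is of class $C^1$ on $X$,
and
$$D^3\Phi=(ST_{t,c}\circ h)(Dh)^2-\delta\big(D^3p(h)\big).$$
The operator $S$ is smooth from $C^{m+3}(X)$ to $C^m(X)$ near $T_0$, for $m=r$
and $m=r-1$. So the family $ST_{t,c}$ satisfies the hypotheses of
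Lemma~\ref{composition} with $k=r-1$. Moreover $h\mapsto(Dh)^2$ is smooth into
$C^{r-1}(X)$, and $p$ is a smooth map into a finite-dimensional space of
polynomials. Thus $D^3\Phi$ is of class $C^1$ into $C^{r-1}(X)$. As
$\varphi\mapsto(\varphi,D^3\varphi)$ identifies $C^{r+2}(X)$ with a closed
subspace of $C^r(X)\times C^{r-1}(X)$, the map $\Phi$ is of class $C^1$ into
$C^{r+2}(X)$.

Finally, $\Lambda_X$ preserves endpoint values and $h$ fixes the $u_i$. So
$\Phi$ has the same endpoint values as
$(T_{t,c}-T_0)-\delta(h-\id)+\delta U(h)$, which lies in $E^r$. Hence $\Phi$
takes its values in $E$.
\end{proof}

\subsection{End of the proof}

By Lemma~\ref{invariant}(2), $\Delta T(P)\subset E_\partial$. By hypothesis,
$\Delta T$ maps $P''$ injectively into $E_\partial/\cB$. In view of
\eqref{split}, the space
$$G=\Delta T(P'')\oplus F$$
is a complement of $\cB$ in $E$. Let $L$ and $\Pi$ be the corresponding
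bounded operators of Proposition~\ref{codim}. By \eqref{equivalence} and the
injectivity of $\delta$ on $H$, the equation $T_{t,c}\circ h=h\circ T_0$ is
equivalent to
\begin{equation}\label{system}
\big(U(h)-L\Phi(t,c,h),\ \Pi\Phi(t,c,h)\big)=0\qquad\text{in }H\times G .
\end{equation}
By Lemma~\ref{gain}, the left-hand side is of class $C^1$. Write $t=t'+t''$ in
$P'\oplus P''$; the subspace $P'$ is closed because $\cB$ is. The differential
of the left-hand side at $(0,0,\id)$ is
$$(t',t'',c,\psi)\mapsto\big(\psi-L\Delta T(t'),\ \Delta T(t'')+c\big),$$
and this is an isomorphism in the variables $(t'',c,\psi)$. By the implicit
function theorem, the solutions of \eqref{system} near $(0,0,\id)$ form the
graph of a $C^1$ map
$$t'\mapsto(t'',c,h)=(\theta(t'),c(t'),h_{t'}).$$
The second component of the differential does not involve $t'$, so
$D\theta(0)=0$.

It remains to see that $c(t')=0$. Let $t=t'+\theta(t')$. The map $T_t+c(t')$
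is $C^r$-conjugate to $T_0$, so it has trivial invariant by
Lemma~\ref{invariant}(1). So does $T_t$, by hypothesis.
Lemma~\ref{invariant}(3) gives $c(t')=0$.

The graph therefore consists exactly of the solutions of
$T_t\circ h=h\circ T_0$ near $(0,\id)$. This proves Proposition~\ref{reduced},
and with it Theorem~\ref{main} and the theorem of the introduction. \qed

\end{document}
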